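# Obstructions for tree-depth: a single-exponential order bound and a counterexample to the degree conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every minimal graph of tree-depth $k$, under the minor, subgraph or induced-subgraph order, has at most $12k^2(7/2)^k$ vertices. The best previous bound was $k^{O(k)}$. Examples with $2^{k-1}$ vertices are known, so the maximum order is $2^{\Theta(k)}$. We also disprove the conjecture of Barrus and Sinkovic that every minor-minimal graph of tree-depth $k$ has maximum degree at most $k-1$. It fails for every $k\ge 20$, by an amount linear in $k$.

## 1. Introduction

Graphs are finite and simple. An *elimination forest* of $G$ is a rooted forest on $V(G)$ in which the two ends of every edge of $G$ are *comparable*, meaning that one is an ancestor of the other. Its *height* is the largest number of vertices on a root-to-leaf path. The *tree-depth* $\operatorname{td}(G)$ is the minimum height of an elimination forest. It does not increase under taking minors [5].

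A graph of tree-depth $k$ is *$k$-critical* if every proper minor has smaller tree-depth. It is *induced-subgraph-critical* if every proper induced subgraph has smaller tree-depth. The second class contains all graphs that are minor-minimal or subgraph-minimal for their tree-depth.

Barrus and Sinkovic [1] studied two conjectures.

**Order conjecture** (Dvořák, Giannopoulou and Thilikos [4]). Every induced-subgraph-critical graph of tree-depth $k$, and in particular every $k$-critical graph, has at most $2^{k-1}$ vertices.

**Degree conjecture** (Barrus and Sinkovic [1]). Every $k$-critical graph has maximum degree at most $k-1$.

### Previous results

The main theorem of [1] gives an inductive construction of critical graphs that satisfy both conjectures. The degree bound there follows from a property called 1-uniqueness. Barrus and Sinkovic [2] later found critical graphs that are not 1-unique, and left both conjectures open.

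For general graphs, Dvořák, Giannopoulou and Thilikos [4] proved a doubly exponential bound on the order and constructed $k$-critical trees with $2^{k-1}$ vertices. Chen et al. [3, Theorem 5.2] reduced the upper bound to $k^{O(k)}$, which to our knowledge is the best previous bound. For $k=5$, Kühn [6] enumerated the obstructions on at most 16 vertices and verified that there are none on 17 or 18 vertices.

### New results

Call an edge $e$ of $G$ *essential* if $\operatorname{td}(G-e)<\operatorname{td}(G)$.

**Theorem 1.** *A connected graph of tree-depth $k$ has at most $40k(k-1)(7/2)^{k-1}$ essential edges. Consequently, every induced-subgraph-critical graph of tree-depth $k$, and in particular every $k$-critical graph, has at most $12k^2(7/2)^k$ vertices.*

Thus every graph of tree-depth at least $k$ contains a subgraph of tree-depth $k$ on $2^{O(k)}$ vertices. This is optimal up to the constant in the exponent. We do not prove the exact bound $2^{k-1}$, which remains open.

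**Theorem 2.** *For every $k\ge 11$ there is a $k$-critical graph with maximum degree at least $\lfloor 10(k-2)/9\rfloor$. In particular, the degree conjecture is false for every $k\ge 20$.*

### Method

As in Chen et al. [3], we fix a recursively optimal elimination tree and compare subtrees attached to a common vertex or a common pair of vertices. They bound the relevant branching at each node by a polynomial in $k$, which gives $k^{O(k)}$.

We instead bound the *total* branching needed to locate one essential edge $e$. We reach $e$ by a sequence of choices in which the rejected alternatives are pairwise disjoint and all meet a single root path of an elimination forest of $G-e$. There are therefore fewer than $k$ rejected alternatives altogether. A count in the style of Kraft's inequality finishes the proof.

Theorem 2 uses a blow-up of the complement of the icosahedron.

### Conventions

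Every vertex is its own ancestor and descendant, and the empty graph has tree-depth $0$. We use two standard facts [5]. First, every nonempty connected graph $H$ has a vertex $z$ with $\operatorname{td}(H-z)<\operatorname{td}(H)$. Second, given an elimination forest of $H$, every nonempty connected subgraph of $H$ has a *top vertex*, one that is an ancestor of all its vertices.

## 2. Proof of Theorem 1

The case $k=1$ is trivial. Let $G=(V,E)$ be connected with $\operatorname{td}(G)=k=d+1$, where $d\ge1$.

### 2.1. A fixed decomposition

Let $G^*$ be the incidence graph of $G$. Its vertex set is $V\cup E$, and each $e\in E$ is adjacent to its two ends. For $X\subseteq V\cup E$, let $N(X)$ be the set of vertices of $G^*$ outside $X$ with a neighbour in $X$, and put
$$t(X)=\operatorname{td}(G[X\cap V]).$$
If $G^*[X]$ is connected and $X\cap V\neq\emptyset$, then $G[X\cap V]$ is connected.

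We define a rooted tree whose nodes, called *pieces*, are connected vertex sets of $G^*$. The root is $V\cup E$ and has depth $0$. If a piece $U$ meets $V$, choose a *pivot* $z(U)\in U\cap V$ with $t(U\setminus\{z(U)\})<t(U)$. The children of $U$ are the vertex sets of the components of $G^*[U]-z(U)$. A piece that does not meet $V$ is a singleton $\{e\}$ and has no children. Every $e\in E$ gives such a piece.

The construction has the following properties.

* **(P1)** Two pieces are nested or disjoint, and $t$ strictly decreases from parent to child. Hence distinct pieces with the same depth, or with the same value of $t$, are disjoint.
* **(P2)** Every element of $N(U)$ is the pivot of a piece properly containing $U$, and distinct pieces have distinct pivots. In particular $N(U)\subseteq V$, so $U$ contains every edge of $G$ that has an end in $U$.

This decomposition is the same for all essential edges.

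### 2.2. The structure around an essential edge

Let $e=ab$ be essential. All notation introduced in Sections 2.2 and 2.3 depends on $e$. Let
$$V\cup E=U_0\supset U_1\supset\dots\supset U_m=\{e\}$$
be the pieces containing $e$. Put $t_i=t(U_i)$, and put $z_i=z(U_i)$ for $i<m$. Then $d+1=t_0>t_1>\dots>t_m=0$, and (P2) gives
$$N(U_i)\subseteq\{z_0,\dots,z_{i-1}\}.\tag{1}$$

Fix an elimination forest $F$ of $G-e$ of height at most $d$. Ancestors and top vertices refer to $F$. The vertices $a$ and $b$ are incomparable, since otherwise $F$ would be an elimination forest of $G$.

Let $S$ be the set of common ancestors of $a$ and $b$. Let $A$ and $B$ be the vertex sets of the components of $G-e-S$ containing $a$ and $b$, respectively. They are distinct, since the top vertex of a component containing both would lie in $S$. As the pieces $U_i$ are nested, we may name the ends of $e$ so that
$$A\subseteq U_i\ \Longrightarrow\ B\subseteq U_i\qquad\text{for all }i.\tag{2}$$

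Define the *rank* of $v\in V$ to be $d+1$ minus the number of its ancestors. Roots have rank $d$, and all ranks are positive. For $0\le j\le d$, let

* $Z_j$ be the set of ancestors of $a$ of rank greater than $j$;
* $K_j$ be the vertex set of the component of $G^*-Z_j$ containing $e$.

Then $|Z_j|\le d-j$. Put $r=d-|S|$. We have $S=Z_r$, and $S$ is also the set of ancestors of $b$ of rank greater than $r$.

**Lemma 3.** *For $0\le j\le d$ we have $t(K_j)>j$.*

*Proof.* Let $X=K_j\cap V$. Since $b\notin Z_j$, we have $b\in X$, so $G-X$ is a subgraph of $G-e$. Restricting the ancestor order of $F$ to $V\setminus X$ gives an elimination forest of $G-X$ of height at most $d$. In this forest $Z_j$ is empty or is a path starting at a root.

Suppose $G[X]$ has an elimination forest of height at most $j$. Attach it below the last vertex of $Z_j$, or add it as separate trees if $Z_j=\emptyset$. Every neighbour of $X$ in $G$ that lies outside $X$ belongs to $Z_j$. We therefore obtain an elimination forest of $G$ of height at most $d$, a contradiction. ∎

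Call $U_i$ *early* if $t_i>r$ or $B\subseteq U_i$. The piece $U_0$ is early, $U_m$ is not, and both conditions pass to larger pieces. So the early pieces are $U_0,\dots,U_p$ for some $p<m$. Put
$$h=t_{p+1},\qquad Z=Z_h.$$
Since $U_{p+1}$ is not early, $h\le r$. Thus
$$S\subseteq Z,\qquad |Z|\le d-h,\qquad t_1,\dots,t_p\in\{h+1,\dots,d\}.\tag{3}$$

**Lemma 4.** *Let $1\le i\le p$ and $j=t_i$. If $C\ne U_i$ is a piece with $t(C)=j$ and $N(C)\cap K_j\neq\emptyset$, then $C$ meets $Z$.*

*Proof.* Suppose $C\cap Z=\emptyset$. Since $j>h$, we have $Z_j\subseteq Z$. As $C$ is connected and has a neighbour in $K_j$, it follows that $C\subseteq K_j$.

By (P1), $C$ is disjoint from $U_i$, so $e\notin C$. By (P2), $G[C\cap V]$ is then a subgraph of $G-e$. It has tree-depth $j$, so it contains a vertex $c$ of rank at least $j$.

Since $c\in K_j$, there is a path $Q$ in $G-e-Z_j$ from $c$ to $a$ or to $b$. Its top vertex $w$ has rank at least $j$. We claim that $w$ is an ancestor of $a$. This is clear if $Q$ ends at $a$, so suppose it ends at $b$.

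If $j\le r$, then $Q$ avoids $S$, so $c\in B$. Also $B\subseteq U_i$, because $U_i$ is early. This contradicts $C\cap U_i=\emptyset$. Hence $j>r$. Now $w$ is an ancestor of $b$ of rank greater than $r$, so $w\in S$, which proves the claim.

Since $w\notin Z_j$, its rank is exactly $j$. It is an ancestor of $c$, whose rank is at least $j$, so $w=c$. Thus $c$ is an ancestor of $a$ of rank $j>h$. This gives $c\in Z$, a contradiction. ∎

### 2.3. Locating the edge by a sequence of choices

We define indices
$$0=i_0<i_1<\dots<i_\ell=p<i_{\ell+1}<\dots<i_L=m$$
and families of pieces $\mathcal F_1,\dots,\mathcal F_L$. The $q$th choice will select $U_{i_q}$ from $\mathcal F_q$.

**The choices $q\le\ell$.** Let $1\le i\le p$. By Lemma 3, $K_{t_i}\not\subseteq U_i$. Since $K_{t_i}$ is connected and contains $e\in U_i$, it meets $N(U_i)$. By (1), there is an index $i'<i$ with $z_{i'}\in N(U_i)\cap K_{t_i}$.

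Start at $p$ and repeatedly pass from $i$ to such an $i'$ until $0$ is reached. This gives indices $0=i_0<\dots<i_\ell=p$ with
$$z_{i_{q-1}}\in N(U_{i_q})\cap K_{t_{i_q}}\qquad(1\le q\le\ell).\tag{4}$$
For $1\le q\le\ell$ define
$$\mathcal F_q=\{\,C \text{ a piece}:\ t(C)=t_{i_q}\text{ and }z_{i_{q-1}}\in N(C)\,\}.$$

**The choices $q>\ell$.** The piece $U_{p+1}$ does not contain $B$, and by (2) it does not contain $A$. Take a path in $G[A]$, possibly trivial, from $a$ to a vertex outside $U_{p+1}$. Regard it as a path in $G^*$, prepend $e$, and stop at its first vertex outside $U_{p+1}$. Call the resulting path $P_A$. By (1), it ends at a pivot $z_\alpha\in A$ with $\alpha\le p$.

Define $P_B$ in the same way using $b$ and $B$. It ends at a pivot $z_\beta\in B$ with $\beta\le p$. Note that $\alpha\neq\beta$.

Define a possibly empty word $\omega=\omega_{p+1}\cdots\omega_{m-1}$ by
$$\omega_i=\begin{cases}\mathsf A&\text{if }z_i\in A,\\ \mathsf S&\text{if }z_i\in S,\\ \mathsf O&\text{otherwise.}\end{cases}$$
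Its length $|\omega|$ is at most $h$, because $h=t_{p+1}>\dots>t_m=0$. Let $s$ be the number of letters $\mathsf S$ in $\omega$.

Let $i_{\ell+1}<\dots<i_{L-1}$ be the indices $i$ with $\omega_i\ne\mathsf S$, and let $i_L=m$. For $\ell<q\le L$ put
$$\begin{aligned}X_q&=\{z_\alpha\}\cup\{z_i: p<i\le i_{q-1},\ \omega_i=\mathsf A\},\\ Y_q&=\{z_\beta\}\cup\{z_i: p<i\le i_{q-1},\ \omega_i=\mathsf O\}.\end{aligned}$$
Let $\mathcal F_q$ consist of all pieces $C\subseteq U_{i_{q-1}}$ of depth $i_q$ such that $N(C)$ meets both $X_q$ and $Y_q$.

**Lemma 5.** *For $1\le q\le L$, the members of $\mathcal F_q$ are pairwise disjoint subsets of $U_{i_{q-1}}$. One of them is $U_{i_q}$, and every other member meets $Z$.*

*Proof.* Disjointness follows from (P1). For $q\le\ell$, containment in $U_{i_{q-1}}$ follows from (P2), and the other assertions follow from (4) and Lemma 4.

Let $q>\ell$. The path $P_A$ starts in $U_{i_q}$ and ends outside it. Its first vertex outside $U_{i_q}$ lies in $N(U_{i_q})$, so it is a pivot $z_i\in A$ with $i<i_q$. Either this pivot is $z_\alpha$, or it lies in $U_{p+1}$. In the latter case $i>p$ and $\omega_i=\mathsf A$, so $i$ is one of the selected indices and $i\le i_{q-1}$. In both cases $z_i\in X_q$.

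Since $B$ is disjoint from $A\cup S$, the same argument with $P_B$ shows that $N(U_{i_q})$ meets $Y_q$. Hence $U_{i_q}\in\mathcal F_q$.

Any other $C\in\mathcal F_q$ is connected and does not contain $e$. So $G-e$ has a path from $X_q\subseteq A$ to $Y_q\subseteq V\setminus(A\cup S)$ whose internal vertices lie in $C$. As $A$ is a component of $G-e-S$, one of these internal vertices lies in $S\subseteq Z$. ∎

**Lemma 6.** $\displaystyle\sum_{q=1}^L\bigl(|\mathcal F_q|-1\bigr)\le d-h-s.$

*Proof.* The sets $W_q=U_{i_{q-1}}\setminus U_{i_q}$ are pairwise disjoint. By Lemma 5, the members of $\mathcal F_q\setminus\{U_{i_q}\}$ supply $|\mathcal F_q|-1$ distinct vertices of $Z\cap W_q$.

If $\omega_i=\mathsf S$, then $i_{q-1}<i<i_q$ for some $q>\ell$, and $z_i\in Z\cap W_q$. The pivot $z_i$ lies in no piece of depth greater than $i$, so it lies in no member of $\mathcal F_q$. These pivots therefore supply $s$ further vertices of $Z$. The lemma now follows from $|Z|\le d-h$. ∎

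Every integer $f\ge1$ satisfies $f\le\frac43\left(\frac32\right)^{f-1}$. This is immediate for $f=1,2$, and follows by induction because $(f+1)/f\le 3/2$ for $f\ge2$. Hence Lemma 6 gives
$$\prod_{q=1}^L|\mathcal F_q|\le\left(\tfrac43\right)^{L}\left(\tfrac32\right)^{d-h-s}.\tag{5}$$

### 2.4. Counting the essential edges

Carry out the construction once for each essential edge $e$. Define the *type* of $e$ to be
$$(h,J,\alpha,\beta,\omega),\qquad\text{where }J=\{t_{i_1},\dots,t_{i_\ell}\}.$$
Here $\omega$ is recorded only as a string of letters, without its indexing. The type determines $s$, $\ell=|J|$ and
$$L=|J|+(|\omega|-s)+1.\tag{6}$$

The type and the sequence $(U_{i_0},\dots,U_{i_{q-1}})$ together determine $\mathcal F_q$:

* For $q\le\ell$, the number $t_{i_q}$ is the $q$th largest element of $J$, and $z_{i_{q-1}}$ is the pivot of $U_{i_{q-1}}$.
* For $q>\ell$, we know $p$, the depth of $U_{i_\ell}$, so $\omega$ determines $i_q$. We also know $z_0,\dots,z_{i_{q-1}}$, the pivots of the pieces containing $U_{i_{q-1}}$. Together with $\alpha,\beta,\omega$, these determine $X_q$ and $Y_q$.

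Fix a type that occurs. Consider the sequences $(U_{i_0},\dots,U_{i_L})$ of the essential edges of this type, and form the rooted tree of their nonempty prefixes. Since $U_{i_L}=\{e\}$, its leaves correspond bijectively to these edges. The prefix $(U_{i_0},\dots,U_{i_{q-1}})$ has at most $|\mathcal F_q|$ children.

Descend from the root of this tree, choosing a child uniformly at random at each step. The leaf of $e$ is reached with probability at least $\prod_q|\mathcal F_q|^{-1}$. The probabilities of the leaves sum to $1$. By (5) and (6), the number of essential edges of this type is therefore at most
$$\tfrac43\cdot\left(\tfrac32\right)^{d-h}\cdot\left(\tfrac43\right)^{|J|}\cdot\left(\tfrac43\right)^{|\omega|-s}\left(\tfrac23\right)^{s}.\tag{7}$$

We sum (7) over all types. Fix $h\in\{0,\dots,d\}$. The indices $\alpha,\beta$ are distinct elements of $\{0,\dots,d\}$, which gives at most $d(d+1)$ pairs. By (3), $J\subseteq\{h+1,\dots,d\}$, and
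$$\sum_{J\subseteq\{h+1,\dots,d\}}\left(\tfrac43\right)^{|J|}=\left(\tfrac73\right)^{d-h}.$$
Summing over the words of length at most $h$ gives
$$\sum_{\omega}\left(\tfrac43\right)^{|\omega|-s}\left(\tfrac23\right)^{s}=\sum_{\lambda=0}^h\left(\tfrac43+\tfrac43+\tfrac23\right)^\lambda\le\tfrac{10}7\left(\tfrac{10}3\right)^h.$$
So the number of essential edges is at most
$$\tfrac{40}{21}\,d(d+1)\sum_{h=0}^d\left(\tfrac72\right)^{d-h}\left(\tfrac{10}3\right)^h
\le\tfrac{40}{21}\,d(d+1)\left(\tfrac72\right)^d\sum_{h\ge0}\left(\tfrac{20}{21}\right)^h
=40\,d(d+1)\left(\tfrac72\right)^d.$$
This proves the first statement of Theorem 1.

Now let $G$ be induced-subgraph-critical with tree-depth $k$. Take an edge-minimal spanning subgraph $G'$ of tree-depth $k$. Every edge of $G'$ is essential. Moreover $G'$ is connected, since otherwise one of its components would show that a proper induced subgraph of $G$ has tree-depth $k$. Hence
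$$|V(G)|\le|E(G')|+1\le 40k(k-1)(7/2)^{k-1}+1\le 12k^2(7/2)^k.\qquad∎$$

## 3. Proof of Theorem 2

The notation of this section is independent of Section 2.

### 3.1. The construction

Let $I$ be the icosahedron, presented as follows. It has ten *ring vertices* $i\in\mathbb Z_{10}$, with $i$ adjacent to $i\pm1$ and $i\pm2$. It also has two nonadjacent *poles*: $\pi_0$ is adjacent to the even ring vertices and $\pi_1$ to the odd ones.

The graph $I$ contains no $K_4$ and no induced $4$-cycle. By vertex-transitivity it suffices to check this at $\pi_0$. The neighbours of $\pi_0$ induce a $5$-cycle. The poles have no common neighbour. The common neighbours of $\pi_0$ and an odd vertex $i$ are $i-1$ and $i+1$, which are adjacent.

Fix $n\ge1$. Define a graph $\Gamma$ by taking an independent set $V_x$ of size $n$, called a *class*, for each $x\in V(I)$. For distinct $x,y$, join all of $V_x$ to all of $V_y$ exactly when $xy\notin E(I)$. Then $\Gamma$ has $12n$ vertices and the following properties.

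* **(a)** Every independent set has size at most $3n$. Those of size $3n$ are the sets $\bigcup_{x\in T}V_x$, where $T$ is a triangle of $I$.
* **(b)** $\Gamma$ has no induced $2K_2$.

Property (a) holds because the classes met by an independent set correspond to a clique of $I$. For (b), vertices in one class have the same neighbourhood. An induced $2K_2$ would therefore use four different classes and give an induced $4$-cycle in $I$.

Obtain $G$ from $\Gamma$ by adding a vertex $v$ adjacent to the $10n$ vertices of the ring classes.

**Lemma 7.** *For every edge $uv$ at $v$, both the deletion $G-uv$ and the contraction $G/uv$ have tree-depth at most $9n+1$.*

*Proof.* Let $u\in V_i$, and let $\pi$ be the pole adjacent to $i-1$ and $i+1$. Put
$$J=V_{i-1}\cup V_{i+1}\cup V_\pi,\qquad S=V(\Gamma)\setminus(J\cup\{u\}).$$
Then $J$ is independent and $|S|=9n-1$.

The graph $G-uv-S$ is a disjoint union of two stars. One has centre $v$ and leaves $V_{i-1}\cup V_{i+1}$, and the other has centre $u$ and leaves $V_\pi$. Hence $\operatorname{td}(G-uv)\le|S|+2=9n+1$.

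Deleting $S$ and the contracted vertex from $G/uv$ leaves the independent set $J$. Hence $\operatorname{td}(G/uv)\le 9n+1$ as well. ∎

**Lemma 8.** $\operatorname{td}(G)=9n+2$.

*Proof.* Lemma 7 gives $\operatorname{td}(G)\le 1+\operatorname{td}(G-v)\le9n+2$. Suppose that $G$ has an elimination forest of height at most $9n+1$.

Let $D$ be the set of vertices of $\Gamma$ that have a $\Gamma$-neighbour among their descendants. The set $J=V(\Gamma)\setminus D$ is independent, so $|D|\ge9n$ by (a). Two incomparable vertices of $D$, together with a descendant $\Gamma$-neighbour of each, would induce $2K_2$. By (b), $D$ is therefore a chain in the ancestor order.

Let $c$ be the lowest vertex of $D$. It has a proper descendant, and the height is at most $9n+1$. Consequently $|D|=9n$, the ancestors of $c$ are exactly the vertices of $D$, and every proper descendant of $c$ is a child of $c$ and a leaf. By (a), $J=\bigcup_{x\in T}V_x$ for a triangle $T$ of $I$. This triangle has at least two ring vertices.

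Let $R$ consist of $v$ and the ring classes contained in $J$. Then $G[R]$ is connected, $|R|\ge 2$, and $R\cap D=\emptyset$. We claim that no vertex $y\in R$ is comparable with $c$. Such a vertex would be a leaf whose proper ancestors all lie in $D$. The top vertex of $G[R]$ would then be the leaf $y$ itself, which is impossible because $|R|\ge2$.

So $c$ has no neighbour in $R$. In particular $c$ is not adjacent to $v$, so $c\in V_\pi$ for a pole $\pi$. Since $c\notin J$, we have $\pi\notin T$. Since $c$ has no neighbour in $R$, the pole $\pi$ is adjacent in $I$ to every ring vertex of $T$.

If $T$ consists of three ring vertices, then $T\cup\{\pi\}$ is a $K_4$ in $I$. Otherwise $T$ contains the other pole, and the two poles have a common neighbour. Both cases are impossible. ∎

### 3.2. Passing to a critical minor

Let $M$ be minor-minimal among the minors of $G$ with tree-depth $9n+2$. Then $M$ is $(9n+2)$-critical. Fix a model of $M$ in $G$ by disjoint connected branch sets.

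Let $uv$ be any edge at $v$. By Lemma 7, $M$ is not a minor of $G/uv$, so $u$ and $v$ do not lie in the same branch set. Also $M$ is not a minor of $G-uv$. Hence $uv$ is the only edge of $G$ between two branch sets that represent adjacent vertices of $M$.

It follows that the $10n$ neighbours of $v$ lie in $10n$ different branch sets. Each of these represents a neighbour in $M$ of the vertex whose branch set contains $v$. Thus $M$ has maximum degree at least $10n$.

For the remaining values of $k$ we use a theorem of Dvořák, Giannopoulou and Thilikos [4], also stated as [1, Theorem 1.1]: *adding one edge between two disjoint $k$-critical graphs produces a $(k+1)$-critical graph.* The complete graph $K_k$ is $k$-critical. Joining it by one edge to a vertex of maximum degree in a $k$-critical graph therefore preserves criticality, and raises both the tree-depth and the degree of that vertex by one.

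Given $k\ge11$, write $k=9n+2+j$ with $n\ge1$ and $0\le j\le8$. Applying this operation $j$ times to $M$ gives a $k$-critical graph with maximum degree at least
$$10n+j=\left\lfloor\frac{10(k-2)}9\right\rfloor=k-2+n.$$
If $k\ge20$, then $n\ge2$, so this degree is at least $k$. ∎

## References

[1] M. D. Barrus and J. Sinkovic, *Uniqueness and minimal obstructions for tree-depth*, Discrete Mathematics 339 (2016). arXiv:1310.1116.

[2] M. D. Barrus and J. Sinkovic, *On 1-uniqueness and dense critical graphs for tree-depth*. arXiv:1704.07311.

[3] J. Chen, W. Czerwiński, Y. Disser, A. E. Feldmann, D. Hermelin, W. Nadara, Marcin Pilipczuk, Michał Pilipczuk, M. Sorge, B. Wróblewski and A. Zych-Pawlewicz, *Efficient fully dynamic elimination forests with applications to detecting long paths and cycles*, Proceedings of SODA 2021. arXiv:2006.00571.

[4] Z. Dvořák, A. C. Giannopoulou and D. M. Thilikos, *Forbidden graphs for tree-depth*, European Journal of Combinatorics 33 (2012), 969–979.

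[5] J. Nešetřil and P. Ossona de Mendez, *Sparsity: Graphs, Structures, and Algorithms*, Springer, 2012, Chapter 6.

[6] K. Kühn, *Computing treedepth obstructions*, 2025. arXiv:2512.01658.
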